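\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\arr}{\longrightarrow}
\DeclareMathOperator{\Hl}{H}
\DeclareMathOperator{\h}{h}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{ACM bundles on del Pezzo surfaces from pairs of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

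\begin{abstract}
Pons-Llopis and Tonini proved that a del Pezzo surface of degree at most six
carries, in each rank $n\geq2$, a family of dimension at least $n-1$ of
pairwise non-isomorphic simple ACM bundles. We give a short proof, valid in
every characteristic, based on the kernel of the matrix $(xI-zA,\ yI-zB)$ with
$AB-BA$ invertible. It yields a family of dimension $n^2-n+1$ on every del
Pezzo surface other than the quadric. We also shorten the proof of their
characterization of ACM line bundles.
\end{abstract}

\maketitle

\section{Introduction}

A vector bundle on a polarized projective variety is \emph{arithmetically
Cohen--Macaulay} (\emph{ACM}) if none of its twists has intermediate
cohomology. On projective space such a bundle splits, by Horrocks' theorem.
Many other varieties are of \emph{wild representation type}: their
indecomposable ACM bundles move in families of unbounded dimension. Casanellas
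and Hartshorne studied this phenomenon on cubic surfaces \cite{CH11,CH12}.
Pons-Llopis and Tonini \cite{PT} then showed that on a del Pezzo surface of
degree at most six there is, for each $n\geq 2$, a family of dimension at least
$n-1$ of non-isomorphic simple ACM bundles of rank $n$, all initialized and
$0$-regular. The purpose of this note is to give a direct proof of their
theorem, in the following stronger form (see Theorem \ref{higher}):

\begin{thm*}
Let $X\not\cong\PP^1\times\PP^1$ be a del Pezzo surface, polarized by $-K_X$,
over an algebraically closed field of any characteristic. For each $n\geq2$,
$X$ carries a family of dimension $n^2-n+1$ of pairwise non-isomorphic simple,
initialized, $0$-regular ACM bundles of rank $n$.
\end{thm*}

Two earlier approaches should be compared with ours. The first uses
extensions. In \cite{PT} four ACM line bundles are chosen on each surface, the
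extension groups between them are computed, and the bundles are built in
several stages, with separate constructions for rank two, odd rank and even
rank. Faenzi and Pons-Llopis \cite[Theorem A]{FPL} turned this method into a
general criterion. Given two suitable ACM sheaves with a large enough $\Ext^1$,
it reduces the problem to finding representations of a Kronecker quiver.

The second approach, due to Mir\'o-Roig and Pons-Llopis \cite{MP}, is the
closest to ours. Working in characteristic zero, they pull back to $X$ the
kernel of a \emph{general} map $\OO_{\PP^2}(1)^{2n}\to\OO_{\PP^2}(2)^n$ and
obtain families of dimension $n^2+1$. The cohomology of the kernel is
controlled by a result of Ellia and Hirschowitz \cite{EH}, and its simplicity
by a theorem of Kac \cite{Kac}. They also give a variant resting on the
Dr\'ezet--Le Potier existence theorem for stable bundles on the plane.

We take from \cite{MP} the shape of the presentation and the idea of pulling it
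back, but we write the map down as
$$
(xI-zA,\ \ yI-zB),\qquad A,B\ \text{constant $n\times n$ matrices.}
$$
Reducing the monomial $xy$ in two ways shows that the kernel has no cohomology
when $AB-BA$ is invertible. Comparing coefficients shows that the morphisms
between two kernels are the matrices intertwining the two pairs. With $A$
diagonal, this settles simplicity and non-isomorphism together. Thus two short
calculations replace the theorems quoted above. No ACM line bundles or results
on quivers or moduli are needed, and there are no cases according to the rank,
the degree or the characteristic.

The linear algebra has its own history. The rank of a commutator governs the
monads of Barth \cite{Bar} and Hulek \cite{Hul} on the plane, and blocks of the
form $xI-zA$, $yI-zB$ are familiar from the ADHM description of instantons
\cite{Don}. Ottaviani \cite[Section 3]{Ott} uses a diagonal matrix and a cyclic
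one to produce an invertible commutator, in his treatment of Strassen's
equations. Our contribution is to show that this normal form gives the whole
theorem directly.

We also reprove the other theorem announced in \cite{PT} (see Theorem
\ref{line}):

\begin{thm*}
On an anticanonically embedded del Pezzo surface $X\subseteq\PP^d$, the
initialized ACM line bundles are exactly $\OO_X$ and the bundles $\OO_X(D)$
with $D\subseteq X$ a rational normal curve of degree at most $d$.
\end{thm*}

The substantial step here is to find a smooth curve in $|D|$. In \cite{PT} it
rests on the configuration of lines on $X$ and on a Bertini-type theorem proved
by induction on the degree. We replace these by a dimension count. The other
steps are essentially those of \cite{PT}.

Section two fixes the terminology and lists the classical facts that we use.
Section three treats line bundles. Section four proves the main theorem and is
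independent of section three.

\section{Preliminaries}

The ground field $k$ is algebraically closed, of any characteristic. A
\emph{del Pezzo surface} is a smooth connected projective surface $X$ on which
$H:=-K_X$ is ample, and $d:=H^2$ is its \emph{degree}. The degree of a divisor
$D$ is $D.H$. We write $\h^i$ for $\dim\Hl^i$, and $\h^i(D)$ for
$\h^i(\OO_X(D))$. A sheaf is \emph{acyclic} if all its cohomology groups
vanish, $\Hl^0$ included.

\subsection{ACM bundles}

\begin{dfn}
A vector bundle $\E$ on a del Pezzo surface is called
\begin{itemize}
\item \emph{ACM} if $\Hl^1(\E(tH))=0$ for all $t\in\mathbb Z$;
\item \emph{initialized} if $\Hl^0(\E)\neq0$ and $\Hl^0(\E(-H))=0$;
\item \emph{$0$-regular} if $\Hl^1(\E(-H))=\Hl^2(\E(-2H))=0$;
\item \emph{simple} if $\Hom(\E,\E)=k$.
\end{itemize}
\end{dfn}

\subsection{Del Pezzo surfaces}

We need only the following part of the classical theory.

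\begin{thm}[{cf.\ \cite[Chapter IV, \S24]{Man}, \cite[Section III.3]{Kol}}]
\label{classical}
Let $X$ be a del Pezzo surface of degree $d$.
\begin{enumerate}
\item[(i)] Either $X\cong\PP^1\times\PP^1$ and $d=8$, or $X$ is a blow-up
$\pi:X\to\PP^2$ of $9-d$ distinct points.
\item[(ii)] The system $|H|$ has no fixed component. It is very ample exactly
when $d\geq3$, and then it embeds $X$ in $\PP^d$.
\end{enumerate}
\end{thm}

\begin{rem}\label{pullback}
For $\pi$ as in (i) we have $\pi_*\OO_X=\OO_{\PP^2}$ and $R^i\pi_*\OO_X=0$ for
$i>0$ (cf.\ \cite[Chapter V, Proposition 3.4]{Har}). By the projection formula,
vector bundles $\F,\F'$ on $\PP^2$ therefore satisfy
$$
\Hl^i(\pi^*\F)=\Hl^i(\F),\qquad \Hom(\pi^*\F,\pi^*\F')=\Hom(\F,\F').
$$
\end{rem}

\begin{rem}
By (i), $\h^1(\OO_X)=\h^2(\OO_X)=0$. Serre duality and Riemann--Roch read
$$
\h^i(\E)=\h^{2-i}(\E^\vee(-H)),\qquad \chi(D)=\tfrac12D.(D+H)+1.
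$$
\end{rem}

\section{ACM line bundles}

In this section $d\geq3$, and $X\subseteq\PP^d$ is embedded by $|H|$. A
\emph{rational normal curve} of degree $c$ is a curve isomorphic to $\PP^1$
which has degree $c$ and spans a $\PP^c$.

\subsection{Rational curves of low degree}

For a non-zero effective divisor $C$, the sequence
$0\to\OO_X(-C)\to\OO_X\to\OO_C\to0$ and duality give
\begin{equation}\label{genus}
\h^1(\OO_C)=\h^2(-C)=\h^0(C-H).
\end{equation}

\begin{dfn}
A divisor class $D$ is \emph{admissible} if $D^2=D.H-2$ and $0<D.H\leq d$.
\end{dfn}

There are only finitely many admissible classes. Indeed, $\Pic X$ is a lattice
in which $H^\perp$ is negative definite, by the Hodge index theorem. If $D$ is
admissible of degree $c$, then $dD-cH$ lies in $H^\perp$ and its square is
determined by $c$.

\begin{lemma}\label{rational}
If $D$ is admissible of degree $c$, then $|D|$ contains a curve isomorphic to
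$\PP^1$, and $\h^0(D)=c$.
\end{lemma}

\begin{proof}
Let $C\cong\PP^1$ be any curve of degree $e$ on $X$. Adjunction gives
$C^2=e-2$, so the sequence
$0\to\OO_X\to\OO_X(C)\to\OO_{\PP^1}(e-2)\to0$ gives $\h^0(C)=e$. Hence the
second assertion follows from the first.

Since $\h^2(D)=\h^0(-D-H)=0$ and $\chi(D)=c$, we have $\dim|D|\geq c-1$. The
class $D-H$ is not effective: its degree is at most $0$, and it is non-zero
because $H$ is not admissible. So if $C$ is an integral component of a member
of $|D|$, then $C-H$ is not effective either. By \eqref{genus}, $C$ has
arithmetic genus zero. Thus $C\cong\PP^1$, and its class is admissible.

It follows that $|D|$ is covered by the images of finitely many addition maps
$$
|C_1|\times\dots\times|C_s|\arr|D|,
$$
where $C_i\cong\PP^1$ and $C_1+\dots+C_s\sim D$, repetitions being allowed. The
source of such a map has dimension $\sum(C_i.H-1)=c-s$. As $\dim|D|\geq c-1$,
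one of the maps has $s=1$.
\end{proof}

\subsection{Characterization of ACM line bundles}

\begin{rem}\label{structure}
The bundle $\OO_X$ is ACM. To see this, let $C$ be an integral hyperplane
section. For $t\leq0$ the restriction $\Hl^0(\OO_X(tH))\to\Hl^0(\OO_C(tH))$ is
onto, since the target is $0$ or consists of constants. Hence
$\h^1((t-1)H)\leq\h^1(tH)$ for $t\leq 0$. As $\h^1(\OO_X)=0$, all these numbers
vanish, and duality covers $t>0$.
\end{rem}

\begin{thm}\label{line}
For a line bundle $\LL$ on $X$ the following are equivalent:
\begin{enumerate}
\item $\LL$ is ACM and initialized;
\item $\LL$ is initialized, and $\Hl^1(\LL(-H))=\Hl^1(\LL(-2H))=0$;
\item $\LL$ is trivial or its class is admissible;
\item $\LL$ is trivial or is associated with a rational normal curve
$D\subseteq X$ of degree at most $d$.
\end{enumerate}
\end{thm}

\begin{proof}
The trivial bundle satisfies all four conditions by Remark \ref{structure}. So
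let $\LL=\OO_X(D)$ with $D\not\sim0$, and put $c=D.H$. Condition (2) is part
of (1).

$(2)\Rightarrow(3)$. We may take $D$ effective, so $c>0$ and
$\h^2(D-H)=\h^0(-D)=0$. Hence $\chi(D-H)=0$, which says $D^2=c-2$. Moreover
$\h^1(D-2H)=0$ gives $0\leq\chi(D-2H)=d-c$.

$(3)\Rightarrow(4)$. By Lemma \ref{rational} we may take $D\cong\PP^1$. The
class $H-D$ has degree $d-c$ and square $d-c-2$. If $c<d$ it is admissible, and
the same lemma gives $\h^0(H-D)=d-c$. This equality also holds if $c=d$, for
then $H-D$ is a non-zero class of degree zero. So $D$ lies on exactly $d-c$
independent hyperplanes of $\PP^d$, and it spans a $\PP^c$.

$(4)\Rightarrow(1)$. The linear forms restrict to all binary forms of degree
$c$ on $D\cong\PP^1$. Therefore $\Hl^0(\OO_X(tH))\to\Hl^0(\OO_D(tH))$ is onto
for every $t$. With Remark \ref{structure} this gives $\h^1(tH-D)=0$ for every
$t$, so $\LL$ is ACM by duality. It is initialized because $D$ is effective and
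$\h^0(D-H)=\h^1(\OO_D)=0$ by \eqref{genus}.
\end{proof}

\section{Simple ACM bundles of every rank}

\subsection{Acyclic bundles}

We begin with a form of the standard cohomological criterion for Ulrich bundles
(cf.\ \cite[Proposition 2.1]{ESW}). We include a proof, which does not need $H$
to be very ample.

\begin{lemma}\label{criterion}
Let $\G$ be a vector bundle of rank $n\geq1$ on a del Pezzo surface of degree
$d$. If $\G$ and $\G^\vee$ are acyclic, then $\G(H)$ is ACM, $0$-regular and
initialized, with $\h^0(\G(H))=nd$.
\end{lemma}

\begin{proof}
By duality $\G(-H)$ is acyclic too, so $\G(H)$ is $0$-regular. By Theorem
\ref{classical}(ii) there are a curve $C\in|H|$ and a section $s$ of $\OO_X(H)$
vanishing on no component of $C$. Consider
$$
0\arr\G((t-1)H)\arr\G(tH)\arr\G(tH)|_C\arr0 .
$$
Taking $t=0$ shows that $\G|_C$ is acyclic. For $t\leq0$, multiplication by
$s^{-t}$ embeds $\G(tH)|_C$ in $\G|_C$. Hence $\G(tH)|_C$ has no sections, and
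$\Hl^1(\G((t-1)H))$ injects into $\Hl^1(\G(tH))$. So $\Hl^1(\G(tH))=0$ for all
$t\leq0$. The same holds for $\G^\vee$, and duality then gives
$\Hl^1(\G(tH))=0$ for $t>0$.

Finally, $s$ embeds the acyclic sheaf $\G|_C$ in $\G(H)|_C$ with cokernel of
length $nd$. Taking $t=1$ we get $\h^0(\G(H))=\h^0(\G(H)|_C)=nd$, whereas
$\h^0(\G)=0$.
\end{proof}

\subsection{Bundles from pairs of matrices}

Let $x,y,z$ be coordinates on $\PP^2$, and write $\OO=\OO_{\PP^2}$. For
$n\times n$ matrices $A,B$ over $k$ set
$$
\varphi_{A,B}=(xI-zA,\ \ yI-zB):\ \OO(1)^{2n}\arr\OO(2)^n,
\qquad \F_{A,B}=\ker\varphi_{A,B}.
$$

\begin{prop}\label{matrices}
Suppose that $AB-BA$ is invertible.
\begin{enumerate}
\item[(i)] $\F_{A,B}$ is a vector bundle of rank $n$, and both $\F_{A,B}$ and
its dual are acyclic.
\item[(ii)] If $(A',B')$ is another such pair of $n\times n$ matrices, then,
compatibly with composition,
$$
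\Hom(\F_{A,B},\F_{A',B'})\cong\{N\in k^{n\times n}: NA=A'N,\ NB=B'N\}.
$$
\end{enumerate}
\end{prop}

\begin{proof}
Write $\varphi,\F$ and $\varphi',\F'$ for the maps and kernels of the two
pairs.

(i) We compute in $\Hl^0(\OO(2)^n)$ modulo the image of $\Hl^0(\varphi)$. For
every linear form $\ell$ and every $v\in k^n$,
$$
x\ell\,v\equiv z\ell\,Av,\qquad y\ell\,v\equiv z\ell\,Bv .
$$
These rules reduce every element to one of the form $z^2w$ with $w\in k^n$.
They can be applied to $xy\,v$ in either order:
$$
z^2ABv\equiv xz\,Bv\equiv xy\,v\equiv yz\,Av\equiv z^2BAv .
$$
Since $AB-BA$ is invertible, $z^2w\equiv0$ for all $w$. Thus $\Hl^0(\varphi)$
is onto. It is then bijective, as its source and target both have dimension
$6n$.

Because $\OO(2)$ is globally generated, $\varphi$ is onto as well. So $\F$ is a
vector bundle of rank $n$, and we have the mutually dual exact sequences
\begin{gather*}
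0\arr\F\arr\OO(1)^{2n}\arr\OO(2)^n\arr0,\\
0\arr\OO(-2)^n\arr\OO(-1)^{2n}\arr\F^\vee\arr0.
\end{gather*}
The first shows that $\F$ is acyclic, since $\Hl^0(\varphi)$ is bijective and
$\OO(1)$, $\OO(2)$ have no higher cohomology. The second shows that $\F^\vee$
is acyclic, since $\OO(-1)$ and $\OO(-2)$ are.

(ii) We have $\Hom(\OO(2),\OO(1))=\Ext^1(\OO(2),\OO(1))=0$. Hence a morphism
$\F\to\F'\subseteq\OO(1)^{2n}$ extends uniquely to an endomorphism $M$ of
$\OO(1)^{2n}$, which induces a map $N$ between the quotients $\OO(2)^n$. So
morphisms $\F\to\F'$ are the same as pairs of constant matrices $(M,N)$ with
$N\varphi=\varphi'M$. In this equation the coefficients of $x$ and $y$ say that
$M=\diag(N,N)$. The coefficient of $z$ then says that $NA=A'N$ and $NB=B'N$.
\end{proof}

\subsection{Families of simple bundles}

The next theorem applies to every del Pezzo surface of degree at most six.
Since $n^2-n+1\geq n-1$, it contains the theorem of \cite{PT}.

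\begin{thm}\label{higher}
Let $X\not\cong\PP^1\times\PP^1$ be a del Pezzo surface and let $n\geq2$. There
are a non-empty open set $T\subseteq\mathbb A^{n^2-n+1}$ and a vector bundle of
rank $n$ on $X\times T$ whose restrictions $\E_B$ to $X\times\{B\}$, for
$B\in T(k)$, are initialized, $0$-regular and ACM, and satisfy
$$
\Hom(\E_B,\E_{B'})=
\begin{cases} k&\text{if }B=B',\\ 0&\text{if }B\neq B'.\end{cases}
$$
In particular the $\E_B$ are simple and pairwise non-isomorphic.
\end{thm}

\begin{proof}
Fix $A=\diag(a_1,\dots,a_n)$ with distinct entries. The matrices $B=(b_{ij})$
with
$$
b_{21}=b_{32}=\dots=b_{n,n-1}=1
$$
form an affine space of dimension $n^2-n+1$. Let $T$ be the open subset on
which $AB-BA=\big((a_i-a_j)b_{ij}\big)$ is invertible. It contains the matrix
of the cyclic permutation $1\mapsto2\mapsto\dots\mapsto n\mapsto1$: since
$n\geq 2$, the commutator then has exactly one non-zero entry in each row and
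each column.

Let $\pi:X\to\PP^2$ be as in Theorem \ref{classical}(i), and put
$$
\E_B=(\pi^*\F_{A,B})(H).
$$
The maps $\varphi_{A,B}$ form a surjection of vector bundles on
$\PP^2\times T$. Its kernel, pulled back and twisted, is a vector bundle on
$X\times T$ with restrictions $\E_B$. By Proposition \ref{matrices}(i) and
Remark \ref{pullback}, $\pi^*\F_{A,B}$ and its dual are acyclic. So $\E_B$ is
initialized, $0$-regular and ACM by Lemma \ref{criterion}.

By Remark \ref{pullback} and Proposition \ref{matrices}(ii),
$\Hom(\E_B,\E_{B'})$ is the space of matrices $N$ with $NA=AN$ and $NB=B'N$.
The first equation forces $N=\diag(\nu_1,\dots,\nu_n)$. The $(i+1,i)$ entry of
the second reads $\nu_{i+1}=\nu_i$. Hence $N=\nu I$, and the only remaining
condition is $\nu(B-B')=0$.
\end{proof}

\begin{rem}
The bundles $\E_B$ have $c_1=nH$ and $\h^0=nd$; in particular they are Ulrich
bundles. Letting the $a_i$ vary as well, we reach in every characteristic the
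dimension $n^2+1$ found in \cite{MP}, because each isomorphism class occurs at
most $n!$ times in the enlarged family. Indeed, an isomorphism is given by an
invertible $N$ conjugating $(A,B)$ to $(A',B')$. As $A$ and $A'$ are diagonal
with distinct entries, $N$ is a diagonal matrix times a permutation matrix.
Given $(A,B)$ and the permutation, the conditions $b'_{i+1,i}=1$ determine the
diagonal factor up to a scalar, and hence determine $(A',B')$.
\end{rem}

\end{document}
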